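\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\G}{\Gamma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cj}[2]{{}^{#1}#2}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\prob}{Prob}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\PD}{PD}
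\DeclareMathOperator{\supp}{supp}
\newcommand{\Subam}{\Sub^{\mathrm{am}}}

\title[Powers averaging along IRSs]{Powers averaging along invariant random subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a countable $C^*$-simple group with an invariant random subgroup $\mu$. We prove that, for $\mu$-almost every $H$, averages of $H$-conjugates of any element of $C_r^*(\G)$ approximate in norm its conditional expectation onto the centralizer of $H$. In particular, $C_r^*(H)\subseteq C_r^*(\G)$ is $C^*$-irreducible exactly when this centralizer is trivial. For an arbitrary countable group, we compute the Furstenberg URS of almost every $H$, and we characterize the random walks all of whose stationary random subgroups are $C^*$-simple.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a countable discrete group, and let $\tau$ be the canonical trace on its reduced $C^*$-algebra $C_r^*(\G)$. For $H\le\G$ and $a\in C_r^*(\G)$, put
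\[
\cD_H(a)=\overline{\Conv}^{\,\|\cdot\|}\{\lambda_ha\lambda_h^*:h\in H\}.
\]
Haagerup \cite{Haagerup} and Kennedy \cite{Kennedy} proved that $\G$ is \emph{$C^*$-simple}, meaning that $C_r^*(\G)$ is simple, if and only if $\tau(a)1\in\cD_\G(a)$ for all $a$. A subgroup $H$ is \emph{plump} in $\G$ \cite{Amrutam} if already $\tau(a)1\in\cD_H(a)$ for all $a\in C_r^*(\G)$. In that case the inclusion $C_r^*(H)\subseteq C_r^*(\G)$ is \emph{$C^*$-irreducible} \cite{Rordam}: every intermediate $C^*$-algebra is simple.

For a normal subgroup $N$, these properties are governed by the centralizer $C_\G(N)$. Breuillard, Kalantar, Kennedy and Ozawa \cite[Theorem~1.4]{BKKO} showed that $\G$ is $C^*$-simple if and only if both $N$ and $C_\G(N)$ are. By work of Amrutam \cite{Amrutam}, Ursu \cite{Ursu}, and B\'edos and Omland \cite{BO}, plumpness and $C^*$-irreducibility each hold precisely when $N$ is $C^*$-simple and $C_\G(N)$ is trivial. Li and Scarparo \cite{LS} obtained an analogue for commensurated subgroups. These results rely on extending the action of the subgroup on its Furstenberg boundary to an action of $\G$.

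We are interested in two other generalizations of normal subgroups, for which such an extension is not available: \emph{invariant random subgroups} (IRSs) and \emph{uniformly recurrent subgroups} (URSs). Suppose that $\G$ is $C^*$-simple. Following work of Hartman and Kalantar \cite{HK26}, Bray and Kennedy \cite{BK} proved that a generic member of any URS of $\G$ is $C^*$-simple (see also Boldrini \cite{Boldrini}). Amrutam and Kalantar \cite{AK} then proved the same for almost every subgroup in any IRS. Their theorem says that a typical $H$ can average the elements of its own algebra $C_r^*(H)$.

Our main result shows that a typical $H$ can average all of $C_r^*(\G)$, apart from the elements that it fixes. For $\Lambda\le\G$, let $E_\Lambda:C_r^*(\G)\to C_r^*(\Lambda)$ be the canonical conditional expectation.

\begin{thmx}\label{thm:A}
Let $\mu$ be an IRS of a countable $C^*$-simple group $\G$. For $\mu$-almost every $H$, we have $H\cap C_\G(H)=\{e\}$ and
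\begin{equation}\label{eq:main}
E_{C_\G(H)}(a)\in\cD_H(a)\qquad\text{for every }a\in C_r^*(\G).
\end{equation}
Moreover, $H\times C_\G(H)$ is almost surely plump in $\G$.
\end{thmx}

For $a\in C_r^*(H)$, the left side of \eqref{eq:main} is $\tau(a)1$, so Theorem~\ref{thm:A} contains the theorem of \cite{AK}. The proof yields the following IRS versions of the results on normal subgroups quoted above, with no assumption on $\G$. We write $\Rad(\G)$ for the amenable radical.

\begin{thmx}\label{thm:B}
Let $\mu$ be an IRS of a countable group $\G$. For $\mu$-almost every $H$, the following are equivalent:
\begin{enumerate}
\item $H$ is plump in $\G$;
\item $C_r^*(H)\subseteq C_r^*(\G)$ is $C^*$-irreducible;
\item $H$ is $C^*$-simple, $C_\G(H)=\{e\}$ and $\Rad(\G)=\{e\}$.
\end{enumerate}
Furthermore, $\G$ is $C^*$-simple if and only if $\Rad(\G)=\{e\}$ and, with positive probability, both $H$ and $C_\G(H)$ are $C^*$-simple.
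\end{thmx}

Unlike in the normal case, the condition on the radical cannot be omitted. Indeed, let $\G=(\bZ/3\bZ)\rtimes\bF_2$ with a nontrivial action. The uniform measure on the three conjugates of $\bF_2$ is an IRS consisting of $C^*$-simple subgroups with trivial centralizer, but $\G$ is not $C^*$-simple.

We also remove each of the two hypotheses from the theorem of \cite{AK}. Let $\cA_H$ be the Furstenberg URS of $H$, which is trivial exactly when $H$ is $C^*$-simple. When $\G$ is not assumed to be $C^*$-simple, the inheritance statement becomes a formula.

\begin{thmx}\label{thm:C}
Let $\mu$ be an IRS of a countable group $\G$. Then
\[
\cA_H=\{K\cap H:K\in\cA_\G\}\qquad\text{for $\mu$-almost every }H.
\]
\end{thmx}

When invariance is weakened to stationarity, the only obstruction is the obvious one.

\begin{thmx}\label{thm:D}
For a probability measure $m$ on a countable group $\G$, the following are equivalent:
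\begin{enumerate}
\item every $m$-stationary random subgroup is almost surely $C^*$-simple;
\item every amenable $m$-stationary random subgroup is trivial.
\end{enumerate}
If $\G$ is $C^*$-simple, these conditions hold for some generating $m$.
\end{thmx}

The measures in the last assertion are those of Hartman and Kalantar \cite{HK23}. For such measures, triviality of the amenable radical of stationary random subgroups is shown in the proof of \cite[Theorem~B]{HK26}. For constructions of measures violating (2), see \cite{CGS}. Every IRS is $m$-stationary, and every URS supports an $m$-stationary measure, so Theorem~\ref{thm:D} gives both inheritance theorems above at once.

The natural common extension of Theorems~\ref{thm:A} and~\ref{thm:D} is false. In Proposition~\ref{prop:example} we construct a finitely supported generating measure that satisfies the conditions of Theorem~\ref{thm:D} and has a stationary random subgroup for which \eqref{eq:main} fails almost surely. We do not know whether \eqref{eq:main} holds for a generic member of every URS of a $C^*$-simple group.

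Theorems~\ref{thm:C} and~\ref{thm:D} have short proofs that build on \cite{AK,BK}. Most of the work goes into Theorem~\ref{thm:A}. There we replace the extension of the boundary action by recurrence of $gHg^{-1}$ under conjugation by $H$.

\section{Preliminaries}

All groups are countable and discrete. We write $\cj{t}{g}=tgt^{-1}$ and $\cj{t}{H}=tHt^{-1}$. We will use Neumann's lemma \cite{Neumann}: no group is a finite union of cosets of subgroups of infinite index.

\subsection{Random subgroups}
The space $\Sub(\G)\subseteq\{0,1\}^\G$ of subgroups carries the Chabauty topology, and $\G$ acts on it by conjugation. It is compact and metrizable, and the amenable subgroups form a closed subset $\Subam(\G)$. A Borel probability measure $\nu$ on $\Sub(\G)$ is an \emph{IRS} if it is $\G$-invariant \cite{AGV}. Given $m\in\prob(\G)$, it is an \emph{$m$-stationary random subgroup} if $m*\nu=\nu$. We call $\nu$ \emph{amenable} if $\nu(\Subam(\G))=1$, and we call $m$ \emph{generating} if its support generates $\G$ as a semigroup.

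By Bader, Duchesne and L\'ecureux \cite{BDL}, an amenable IRS is almost surely contained in $\Rad(\G)$.

\subsection{Furstenberg boundaries}
A compact $L$-space $Y$ is an \emph{$L$-boundary} if the weak$^*$ closure of every $L$-orbit in $\prob(Y)$ contains all point masses. The universal one is denoted by $\partial_FL$. Every nonempty compact convex space with an affine $L$-action contains an $L$-boundary, namely the closure of the extreme points of a minimal invariant closed convex subset \cite[Theorem~III.2.3]{Glasner}. We need the following standard consequence of the definition.

\begin{lemma}\label{lem:average}
Let $Y$ be an $L$-boundary, let $V\subseteq Y$ be nonempty and open, and let $\varepsilon>0$. There is a finitely supported $p\in\prob(L)$ such that $p\{t:ty\in V\}>1-\varepsilon$ for every $y\in Y$.
\end{lemma}

\begin{proof}
Choose $f\in C(Y,\bR)$ with $0\le f\le1_V$ and $\max f=1$, and put $f_t(y)=f(ty)$. It suffices to find a convex combination of the $f_t$ in the open convex set $\{F\in C(Y,\bR):F>1-\varepsilon\}$. If there is none, Hahn--Banach separation gives $\eta\in\prob(Y)$ with $\int f_t\,d\eta\le1-\varepsilon$ for all $t$. This is impossible, since $Y$ is a boundary.
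\end{proof}

\subsection{The Furstenberg URS}\label{sub:urs}
A \emph{URS} of a group $G$ is a minimal nonempty closed invariant subset of $\Sub(G)$. For URSs $\cU$ and $\cV$, write $\cU\preccurlyeq\cV$ if some member of $\cU$ is contained in some member of $\cV$. In that case every member of $\cV$ contains a member of $\cU$, and $\preccurlyeq$ is a partial order \cite[Proposition~2.14 and Corollary~2.15]{LBMB}.

The stabilizer map on $\partial_FG$ is continuous. Its image $\cA_G$, the \emph{Furstenberg URS}, is the largest URS consisting of amenable subgroups \cite[Theorem~2.16 and Proposition~2.21]{LBMB}. In particular, $\cA_G$ is a $G$-boundary. The group $G$ is $C^*$-simple if and only if $\cA_G=\{\{e\}\}$ \cite{KK,BKKO}.

For $H\le\G$ we view $\cA_H$ as a compact subset of $\Sub(\G)$. The map $H\mapsto\cA_H$ is equivariant, and it is Borel for the Vietoris topology \cite[Proposition~3.4]{AK}. For a finite set $F\subseteq\G\setminus\{e\}$, let
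\[
\cW_F=\{H\le\G:J\cap F\ne\varnothing\text{ for all }J\in\cA_H\}.
\]
Equivalently, $H\in\cW_F$ if $H$ has an amenable subgroup all of whose $H$-conjugates meet $F$. This set is closed \cite[Lemmas~2.6 and~3.1]{BK}. By compactness of $\cA_H$, the union of all the $\cW_F$ is the set of subgroups that are not $C^*$-simple.

\subsection{Positive definite functions}
For $H\le\G$, let $\PD_H(\G)$ be the set of positive definite functions $\phi$ on $\G$ with $\phi(e)=1$ that vanish on $H\setminus\{e\}$. It is convex and compact in the topology of pointwise convergence, and $H$ acts on it by $(u\phi)(g)=\phi(u^{-1}gu)$. For $Y\subseteq\PD_H(\G)$, put
\[
\supp Y=\{g\in\G:\phi(g)\neq0\text{ for some }\phi\in Y\}.
\]
This set is closed under inverses. If $Y$ is invariant under $L\le H$, it is also closed under conjugation by $L$. For $\phi\in\PD_H(\G)$ and $g_1,\dots,g_k\in\G$, Bessel's inequality in the GNS space gives
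\begin{equation}\label{eq:bessel}
\phi(g_i^{-1}g_j)=0\ \text{ for all }i<j\quad\Longrightarrow\quad\sum_{i=1}^k|\phi(g_i)|^2\le1.
\end{equation}
We identify a state $\phi$ on $C_r^*(\G)$ with the function $g\mapsto\phi(\lambda_g)$.

\section{Proof of the main result}

Throughout this section, $\mu$ is an IRS of $\G$.

\subsection{Recurrence}
Poincar\'e recurrence has been applied to IRSs in \cite{GG,Osin,GL}. We need return times that can also be steered on an arbitrary boundary. The tension between boundaries and invariant measures that makes this possible also underlies \cite[Lemma~2.3]{BDL}.

\begin{lemma}\label{lem:recurrence}
There is a conjugation-invariant conull Borel set $\Omega\subseteq\Sub(\G)$ with the following property. Let $H\in\Omega$, and let $P\le H$ and $L\le\G$ be finitely generated. Let $Y$ be an $L$-boundary, let $y\in Y$, and let $V\subseteq Y$ be nonempty and open. Let $B\subseteq L$ be a finite union of left cosets of subgroups of infinite index in $L$. Then there is $w\in L\setminus B$ such that
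\[
P\le\cj{w}{H}\qquad\text{and}\qquad wy\in V.
\]
\end{lemma}

\begin{proof}
Fix $L$ and a symmetric fully supported $\kappa\in\prob(L)$, and put $\kappa_n=\frac1n\sum_{k=1}^n\kappa^{*k}$. Let $\cI_L$ be the $\sigma$-algebra of $L$-invariant Borel subsets of $\Sub(\G)$. For a Borel set $A$, the pointwise ergodic theorem for the Markov operator of $\kappa$ (see \cite{Krengel}) gives
\[
\kappa_n\{v:\cj{v}{H}\in A\}\longrightarrow\bE(1_A\mid\cI_L)(H)\qquad\text{for almost every }H.
\]
The limit is positive almost everywhere on $A$. Since $\mu$ is invariant, it does not change when $A$ is replaced by an $L$-translate. Apply this to the countably many sets $A=\{K:P\le K\}$, with $P$ finitely generated, and to their translates. We find that for almost every $H$ and every finitely generated $P\le H$, there is $\delta>0$ with
\begin{equation}\label{eq:density}
\lim_n\kappa_n\{v:P\le\cj{tv}{H}\}=\delta\qquad\text{for all }t\in L.
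\end{equation}
There are countably many choices of $L$. So there is a conjugation-invariant conull Borel set $\Omega$ on which this holds for all of them.

Now take the data in the statement, and let $\delta$ be as in \eqref{eq:density}. Choose $p$ by Lemma~\ref{lem:average} with $\varepsilon=\delta/2$. Let $w=tv$, where $t$ and $v$ are independent with laws $p$ and $\kappa_n$. The probability that $P\le\cj{w}{H}$ tends to $\delta$. The probability that $wy\notin V$ is less than $\delta/2$, as one sees by conditioning on $v$. Finally, if $S\le L$ has infinite index, then $\ell^2(L/S)$ has no nonzero invariant vectors, so the mean ergodic theorem gives $\kappa_n(aS)\to0$ for all $a\in L$. Hence the probability that $w\in B$ tends to $0$. For large $n$, the element $w$ has the required properties with positive probability.
\end{proof}

We fix such a set $\Omega$. When only $P$ and $B$ matter, we apply the lemma with $Y$ a point.

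\subsection{Recognizing the centralizer}
For $H\le\G$, let $W(H)$ be the set of all $g\in\G$ such that every finitely generated $L\le H$ satisfies
\begin{equation}\label{eq:W}
\text{$L/N$ is amenable and $[N:C_N(g)]<\infty$ for some $N\trianglelefteq L$.}
\end{equation}
Condition \eqref{eq:W} passes from $L$ to its subgroups. By intersecting the normal subgroups involved, we see that $W(H)$ is a group. Clearly $C_\G(H)\le W(H)$ and $W(\cj{t}{H})=\cj{t}{W(H)}$. In particular, $H$ normalizes $W(H)$. For each $g$, the set $\{H:g\notin W(H)\}$ is open, so $W$ is a Borel map.

\begin{lemma}\label{lem:centralizer}
If $\Rad(\G)=\{e\}$, then $W(H)=C_\G(H)$ and $H\cap C_\G(H)=\{e\}$ for $\mu$-almost every $H$.
\end{lemma}

\begin{proof}
Let $H$ be any subgroup, and let $L\le H\cap W(H)$ be finitely generated. Apply \eqref{eq:W} to each of finitely many generators of $L$ and intersect. This gives $N\trianglelefteq L$ such that $L/N$ is amenable and the center of $L$ contains a finite index subgroup of $N$. Thus $L$ is amenable, and hence so is $H\cap W(H)$.

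By \cite{BDL}, it follows that $H\cap W(H)$ is almost surely trivial for every IRS of $\G$. Applying this to $\mu$ and to $W_*\mu$, we may fix $H\in\Omega$ such that $\Lambda=W(H)$ satisfies
\[
H\cap\Lambda=\{e\}=\Lambda\cap W(\Lambda).
\]
It remains to show that $H$ and $\Lambda$ commute.

Let $h\in H$, and let $L\le\Lambda$ be finitely generated. If $C_L(h)$ had infinite index in $L$, Lemma~\ref{lem:recurrence} would give $w\in L\setminus C_L(h)$ with $w^{-1}hw\in H$. Since $h$ normalizes $\Lambda$, the commutator $w^{-1}hwh^{-1}$ would be a nontrivial element of $H\cap\Lambda$. So $C_L(h)$ has finite index, and therefore $h\in W(\Lambda)$.

Now let $w\in\Lambda$. As $h$ normalizes $\Lambda$ and $w$ normalizes $W(\Lambda)$, we have $w^{-1}hwh^{-1}\in\Lambda\cap W(\Lambda)=\{e\}$.
\end{proof}

\subsection{Minimal sets of positive definite functions}
The next lemma is a version, for minimal sets, of the usual orthogonality argument for the vanishing of characters.

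\begin{lemma}\label{lem:orthogonal}
Let $N\trianglelefteq L\le H\le\G$, and let $Y\subseteq\PD_H(\G)$ be a minimal compact $L$-space. If $b\in\supp Y$ and $b^{-1}Nb\le H$, then $[N:C_N(b)]<\infty$.
\end{lemma}

\begin{proof}
For some $c>0$, the open set $\{\phi\in Y:|\phi(b)|>c\}$ is nonempty, and finitely many of its translates cover $Y$. So there is a finite set $F$ of $L$-conjugates of $b$ such that $\max_{f\in F}|\phi(f)|>c$ for all $\phi\in Y$. Fix $\phi\in Y$. Then the sets
\[
N_f=\{u\in N:|\phi(\cj{u}{f})|>c\},\qquad f\in F,
\]
cover $N$. Since $N\trianglelefteq L\le H$, each $f\in F$ satisfies $f^{-1}Nf\le H$. For $u,v\in N$ we therefore have
\[
(\cj{u}{f})^{-1}\,\cj{v}{f}=u\,(f^{-1}u^{-1}vf)\,v^{-1}\in H.
\]
By \eqref{eq:bessel}, only finitely many distinct $N$-conjugates $f'$ of $f$ satisfy $|\phi(f')|>c$. Thus $N_f$ is a finite union of cosets of $C_N(f)$. By Neumann's lemma, some $C_N(f)$ has finite index in $N$. It is conjugate to $C_N(b)$ by an element of $L$, which proves the claim.
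\end{proof}

The following is the key step. For $g\in\supp Y$ we have no a priori control on $H\cap\cj{g}{H}$, so Lemma~\ref{lem:orthogonal} cannot be applied to $g$ directly. We first apply it to a commutator supplied by recurrence.

\begin{prop}\label{prop:key}
Let $H\in\Omega$, let $L\le H$ be finitely generated, and let $Y\subseteq\PD_H(\G)$ be an $L$-boundary. For every $g\in\supp Y$, there is $N\trianglelefteq L$ such that $L/N$ is virtually abelian and $[N:C_N(g)]<\infty$.
\end{prop}

\begin{proof}
Let $C=\{b\in\G:[L:C_L(b)]<\infty\}$. This is a subgroup normalized by $L$, so $L$ acts on $\G/C$ by $u\cdot xC=\cj{u}{x}C$. Let $S\le L$ be the stabilizer of $gC$.

\smallskip
\noindent\emph{Step 1: $S$ has finite index in $L$.}
Suppose not. Choose $c>0$ such that $U=\{\phi\in Y:|\phi(g)|>c\}$ is nonempty, and choose an integer $k>c^{-2}$. We construct $u_1,\dots,u_k\in L$ such that
\begin{enumerate}
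\item[(a)] $u_1U\cap\dots\cap u_kU\neq\varnothing$;
\item[(b)] $\cj{u_ig}{L}\le\cj{u_jg}{H}$ whenever $i\le j$;
\item[(c)] the cosets $u_iS$ are distinct.
\end{enumerate}
Start with $u_1=e$. Given $u_1,\dots,u_j$ with these properties, put
\[
P=\big\langle\cj{u_j^{-1}u_ig}{L}:i\le j\big\rangle,\qquad
V=\bigcap_{i\le j}u_j^{-1}u_iU,\qquad
B=\bigcup_{i\le j}u_j^{-1}u_iS.
\]
The group $P$ is finitely generated, and $P\le\cj{g}{H}$ by (b). The open set $V$ is nonempty by (a). Pick $y\in U$. Lemma~\ref{lem:recurrence}, applied to $\cj{g}{H}\in\Omega$, gives $w\in L\setminus B$ with $P\le\cj{wg}{H}$ and $wy\in V$. Then $u_{j+1}=u_jw$ continues the construction.

Put $g_i=\cj{u_i}{g}$, and take $\phi$ in the intersection in (a). Then $|\phi(g_i)|>c$ for every $i$. By \eqref{eq:bessel}, there are $i<j$ such that $b=g_i^{-1}g_j$ lies in $\supp Y$. Since $u_i,u_j\in L\le H$, condition (b) says that $\cj{g_i}{L}\le\cj{g_j}{H}$, that is, $b^{-1}Lb\le H$. Lemma~\ref{lem:orthogonal} with $N=L$ gives $b\in C$. Hence $g_iC=g_jC$, contradicting (c).

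\smallskip
\noindent\emph{Step 2: there is a finite index subgroup $L_1\trianglelefteq L$ such that, with $\tilde u=g^{-1}ug$,}
\begin{equation}\label{eq:same}
\tilde uv\tilde u^{-1}=uvu^{-1}\qquad\text{for all }u,v\in L_1.
\end{equation}
By Step 1, $S$ has a finite generating set $\Sigma$. By the definition of $S$, we have $\tilde uu^{-1}\in C$ for $u\in S$. Let $C_0$ be the group generated by the $L$-conjugates of the elements $\tilde uu^{-1}$ with $u\in\Sigma$. There are finitely many such conjugates and they lie in $C$, so $C_L(C_0)$ has finite index in $L$. As $L$ normalizes $C_0$, the set $\{u\in S:\tilde u\in C_0u\}$ is a subgroup. It contains $\Sigma$, so it equals $S$. Any finite index normal subgroup $L_1$ of $L$ contained in $S\cap C_L(C_0)$ now satisfies \eqref{eq:same}.

\smallskip
\noindent\emph{Step 3: construction of $N$.}
The group $H'=g^{-1}Hg$ belongs to $\Omega$ and contains the finitely generated group $P'=g^{-1}L_1g$. By \eqref{eq:same}, $M=L_1\cap H'$ is normal in $L_1$. Let $Z\le L_1$ be the preimage of the center of $L_1/M$.

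Suppose that $w\in L_1$ and $P'\le\cj{w}{H'}$. For every $u\in L_1$, equation \eqref{eq:same} gives
\[
w^{-1}uwu^{-1}=(w^{-1}\tilde uw)\,\tilde u^{-1}\in L_1\cap H'=M.
\]
Thus every such $w$ lies in $Z$. By Lemma~\ref{lem:recurrence}, applied to $H'$, $P'$ and $L_1$, the subgroup $Z$ has finite index in $L_1$.

Choose a finite index subgroup $L_2\trianglelefteq L$ contained in $Z$, and let $N=[L_2,L_2]$. Then $N\trianglelefteq L$, the quotient $L/N$ is virtually abelian, and $N\le M\le g^{-1}Hg$. Since $g^{-1}\in\supp Y$, Lemma~\ref{lem:orthogonal} with $b=g^{-1}$ shows that $[N:C_N(g)]<\infty$.
\end{proof}

\begin{prop}\label{prop:support}
Suppose that $\Rad(\G)=\{e\}$. For $\mu$-almost every $H$, every minimal compact $H$-space $X\subseteq\PD_H(\G)$ satisfies $\supp X\subseteq C_\G(H)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:centralizer}, we may assume that $H\in\Omega$ and $W(H)=C_\G(H)$. Let $g\in\supp X$. By minimality and compactness, there are a finite set $T\subseteq H$ and $c>0$ such that $\sum_{t\in T}|\phi(\cj{t}{g})|^2\ge c$ for all $\phi\in X$. The closed convex hull $\cC$ of $\{|\phi|^2:\phi\in X\}$ is an $H$-invariant subset of $\PD_H(\G)$, and
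\[
\sum_{t\in T}\psi(\cj{t}{g})\ge c\qquad\text{for all }\psi\in\cC.
\]
Let $L\le H$ be a finitely generated subgroup containing $T$, and choose an $L$-boundary $Y\subseteq\cC$. Then $\supp Y$ contains an $L$-conjugate of $g$, and hence $g$ itself. By Proposition~\ref{prop:key}, $L$ satisfies \eqref{eq:W}. Every finitely generated subgroup of $H$ lies in such an $L$, so $g\in W(H)=C_\G(H)$.
\end{proof}

\subsection{Averaging}
We pass from states to norm averaging by the Hahn--Banach argument used in \cite{Haagerup,Kennedy}.

\begin{theorem}\label{thm:averaging}
Suppose that $\Rad(\G)=\{e\}$. For $\mu$-almost every $H$, if $H$ is $C^*$-simple, then \eqref{eq:main} holds. If in addition $C_\G(H)$ is $C^*$-simple, then $HC_\G(H)$ is plump in $\G$.
\end{theorem}

\begin{proof}
Let $H$ be a $C^*$-simple subgroup satisfying the conclusion of Proposition~\ref{prop:support}, and write $E=E_{C_\G(H)}$. Let $\cC$ be a minimal nonempty closed convex $H$-invariant set of states on $C_r^*(\G)$. We claim that
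\begin{equation}\label{eq:states}
\phi=\phi\circ E\qquad\text{for all }\phi\in\cC.
\end{equation}
Since $H$ is $C^*$-simple, every nonempty closed convex $H$-invariant set of states on $C_r^*(H)$ contains the canonical trace \cite{Haagerup,Kennedy}. Thus $\cC\cap\PD_H(\G)$ is nonempty, and it equals $\cC$ by minimality. Again by minimality, $\cC$ is the closed convex hull of any minimal compact $H$-space $X\subseteq\cC$. So \eqref{eq:states} follows from Proposition~\ref{prop:support}.

Let $a\in C_r^*(\G)$ and $a_0=a-E(a)$. Since $E(a)$ commutes with $\lambda(H)$, condition \eqref{eq:main} amounts to $0\in\cD_H(a_0)$. If this fails, there is a bounded functional $\omega$ with $\operatorname{Re}\omega(\lambda_ha_0\lambda_h^*)\ge1$ for all $h\in H$. Write $\omega=\sum_{i=1}^4c_i\phi_i$, where the $\phi_i$ are states. Inside the closed convex hull of the diagonal $H$-orbit of $(\phi_1,\dots,\phi_4)$, choose a minimal nonempty closed convex invariant set, and let $(\psi_1,\dots,\psi_4)$ be one of its points. Then $\operatorname{Re}\sum_ic_i\psi_i(a_0)\ge1$. However, each coordinate projection of this set is again minimal, so \eqref{eq:states} gives $\psi_i(a_0)=0$ for all $i$. This contradiction proves \eqref{eq:main}.

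If $C_\G(H)$ is $C^*$-simple, then
\[
\tau(a)1=\tau(E(a))1\in\cD_{C_\G(H)}(E(a))\subseteq\cD_{HC_\G(H)}(a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
As $\G$ is $C^*$-simple, $\Rad(\G)$ is trivial. The map $H\mapsto C_\G(H)$ is Borel and equivariant, so it sends $\mu$ to another IRS. Hence both $H$ and $C_\G(H)$ are almost surely $C^*$-simple, by \cite{AK} or by Theorem~\ref{thm:C}, whose proof is independent of this section. Now apply Lemma~\ref{lem:centralizer} and Theorem~\ref{thm:averaging}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume (1). A nonzero closed ideal in an intermediate algebra contains some $a\ge0$ with $\tau(a)>0$. It then contains $\cD_H(a)$, and hence $1$. This gives (2).

Assume (2). Then all subgroups between $H$ and $\G$ are $C^*$-simple. In particular, $H$ is $C^*$-simple and $\Rad(\G)$ is trivial. Any $z\in C_\G(H)$ is central in the $C^*$-simple group $\langle H,z\rangle$, so $z=e$. This gives (3). By Theorem~\ref{thm:averaging}, (3) implies (1) almost surely.

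In the last assertion, necessity was shown in the proof of Theorem~\ref{thm:A}. Conversely, under the stated conditions $\G$ has a plump subgroup by Theorem~\ref{thm:averaging}, so it is $C^*$-simple.
\end{proof}

\section{The Furstenberg URS of a random subgroup}

Bray and Kennedy, in the proof of \cite[Proposition~3.2]{BK}, test membership of all conjugates of $H$ in $\cW_F$ on a single member of $\cA_H$. We use an averaged form of their observation.

\begin{lemma}\label{lem:witness}
Let $p\in\prob(\G)$, and let $\nu$ be a $p$-stationary random subgroup. For every finite $F\subseteq\G\setminus\{e\}$,
\[
\nu(\cW_F)\le\sup_{J\in\Subam(\G)}p\{t:\cj{t}{J}\cap F\ne\varnothing\}.
\]
\end{lemma}

\begin{proof}
Given $H$, choose $J\in\cA_H$. If $\cj{t}{H}\in\cW_F$, then $\cj{t}{J}$ meets $F$, because it belongs to the Furstenberg URS of $\cj{t}{H}$. So $p\{t:\cj{t}{H}\in\cW_F\}$ is at most the right side. Integrate over $H$ and use $p*\nu=\nu$.
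\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We first show that, almost surely, every $K\in\cA_\G$ contains a member of $\cA_H$. This part can also be extracted from the argument of \cite{AK}.

Let $F$ be a finite set disjoint from $\G_x$ for some $x\in\partial_F\G$. Choose an open set $V\ni x$ with $fV\cap V=\varnothing$ for all $f\in F$. Given $\varepsilon>0$, take $p$ from Lemma~\ref{lem:average} for this $V$. An amenable subgroup $J$ fixes some $\eta\in\prob(\partial_F\G)$, and $\sum_tp(t)\,t\eta(V)\ge1-\varepsilon$. If $\cj{t}{J}$ meets $F$, then $t\eta$ is fixed by an element of $F$, so $t\eta(V)\le1/2$. Hence
\[
p\{t:\cj{t}{J}\cap F\ne\varnothing\}\le2\varepsilon.
\]
Since $\mu$ is $p$-stationary and $\varepsilon$ is arbitrary, Lemma~\ref{lem:witness} gives $\mu(\cW_F)=0$.

There are countably many such $F$. So almost every $H$ has the following property: for each $K\in\cA_\G$ and each finite $F\subseteq\G\setminus K$, some member of $\cA_H$ is disjoint from $F$. By compactness, some member of $\cA_H$ is then contained in $K$.

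Fix such an $H$. The set $\{K\cap H:K\in\cA_\G\}$ is closed and $H$-invariant, and consists of amenable subgroups of $H$. Let $\cU$ be a URS of $H$ contained in it. We have just shown that $\cA_H\preccurlyeq\cU$, so $\cU=\cA_H$ by maximality. This proves that $\cA_H\subseteq\{K\cap H:K\in\cA_\G\}$.

For the reverse inclusion, consider the closed sets
\[
Z_H=\{K\in\cA_\G:K\cap H\in\cA_H\}.
\]
They depend equivariantly on $H$ and are almost surely nonempty. For a nonempty clopen set $O\subseteq\cA_\G$, let $\cR_O=\{H:Z_H\cap O\ne\varnothing\}$. This is the set of $H$ for which $\cA_H$ meets the compact set $\{K\cap H:K\in O\}$. The former is a Borel function of $H$ and the latter a continuous one, so $\cR_O$ is Borel.

Given $\varepsilon>0$, take $p$ from Lemma~\ref{lem:average} for the subset $O$ of the boundary $\cA_\G$. If $K\in Z_H$, then
\[
p\{t:\cj{t}{H}\in\cR_O\}\ge p\{t:\cj{t}{K}\in O\}>1-\varepsilon.
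\]
Integrating over $H$ gives $\mu(\cR_O)\ge1-\varepsilon$, and so $\mu(\cR_O)=1$. The clopen sets form a countable base of $\cA_\G$. Thus $Z_H$ is almost surely dense, and therefore equal to $\cA_\G$.
\end{proof}

\section{Stationary random subgroups}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
A nontrivial amenable group is not $C^*$-simple, so (1) implies (2).

Assume (2). Let $\nu$ be $m$-stationary, and let $F\subseteq\G\setminus\{e\}$ be finite. Put $m_n=\frac1n\sum_{k=1}^nm^{*k}$ and $A=\{K:K\cap F\ne\varnothing\}$. By Lemma~\ref{lem:witness}, there are amenable subgroups $J_n$ with
\[
\nu(\cW_F)\le(m_n*\delta_{J_n})(A)+1/n.
\]
Every weak$^*$ cluster point of the measures $m_n*\delta_{J_n}$ is an amenable $m$-stationary random subgroup. Hence these measures converge to $\delta_{\{e\}}$. Since $A$ is clopen and does not contain $\{e\}$, we get $\nu(\cW_F)=0$. Taking the union over $F$ gives (1).

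Finally, let $\G$ be $C^*$-simple. There is a generating $m$ for which $\tau$ is the only $m$-stationary state on $C_r^*(\G)$ \cite[Theorem~5.1]{HK23}. If $\eta$ is an amenable $m$-stationary random subgroup, then $g\mapsto\eta\{K:g\in K\}$ defines an $m$-stationary state on $C_r^*(\G)$. It equals $\tau$, so $\eta=\delta_{\{e\}}$.
\end{proof}

We finish by showing that invariance cannot be replaced by stationarity in Theorems~\ref{thm:A} and~\ref{thm:B}, even for the measures of Theorem~\ref{thm:D}. The construction uses the familiar stabilization of lamp configurations along a transient random walk.

\begin{prop}\label{prop:example}
There are a finitely generated $C^*$-simple group $\G$, a finitely supported generating $m\in\prob(\G)$ satisfying the conditions of Theorem~\ref{thm:D}, and an $m$-stationary random subgroup $\nu$ with the following property. For $\nu$-almost every $H$, the centralizer $C_\G(H)$ is trivial, but $C_r^*(H)\subseteq C_r^*(\G)$ is not $C^*$-irreducible.
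\end{prop}

\begin{proof}
For $q\in\bZ$, let $\Lambda_q$ be the free group on $\{x_{q,i}:i\in\bZ\}$, and let $\iota_q$ be its automorphism inverting each generator. Put $\Lambda=\bigoplus_q\Lambda_q$ and $\widehat\Lambda=\prod_q\Lambda_q$. Let the free group $\bF=\langle a,b,s\rangle$ act on both, with
\[
a:x_{q,i}\mapsto x_{q+1,i},\qquad b:x_{q,i}\mapsto x_{q,i+1},
\]
and with $s$ acting by $\iota_0$ on $\Lambda_0$ and trivially on the other factors. The group $\G=\Lambda\rtimes\bF$ is generated by $a,b,s$ and $x=x_{0,0}$. Let $m_z$ be the uniform measure on $\{e,z,z^{-1}\}$, and set
\[
m=\big(\tfrac12\delta_a+\tfrac14\delta_e+\tfrac14\delta_{a^{-1}}\big)*m_b*m_s*m_x.
\]
This measure is generating. Let $\alpha,\beta:\G\to\bF\to\bZ$ be the exponent sums of $a$ and $b$. Along the $m$-random walk they are independent, $\alpha$ has positive drift, and $\beta$ is a lazy simple random walk.

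\smallskip
\noindent\emph{The conditions of Theorem~\ref{thm:D} hold.}
Let $\eta$ be an amenable $m$-stationary random subgroup. Its image in $\Sub(\bF)$ is a stationary measure on the countable set of cyclic subgroups. By the maximum principle, it is concentrated on finite orbits, hence on the trivial subgroup. Thus $\eta$-almost every $K$ lies in $\Lambda$.

For $z\in\Lambda_q\setminus\{e\}$, let $\ell(z)$ be the least $i$ such that $x_{q,i}^{\pm1}$ occurs in the cyclic reduction of $z$. This number is unchanged by conjugation in $\Lambda_q$, by $\iota_q$, and by taking nonzero powers. Fix $y\in\Lambda$ with a nontrivial coordinate $y_q$. For $t\in\G$, the coordinate of $t^{-1}yt$ at $q-\alpha(t)$ is nontrivial, and the value of $\ell$ on it is $\ell(y_q)-\beta(t)$.

If $K\le\Lambda$ is amenable, each coordinate projection of $K$ is cyclic, so $\ell$ is constant on its nontrivial elements. Hence, for each value of $\alpha(t)$, at most one value of $\beta(t)$ is compatible with $y\in\cj{t}{K}$. By stationarity and independence,
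\[
\eta\{K:y\in K\}=\int m^{*n}\{t:y\in\cj{t}{K}\}\,d\eta(K)\le\max_{j\in\bZ}m^{*n}\{\beta=j\}\longrightarrow0.
\]
So $\eta=\delta_{\{e\}}$. Theorem~\ref{thm:D}, applied to the point mass at $\G$, also shows that $\G$ is $C^*$-simple.

\smallskip
\noindent\emph{Construction of $\nu$.}
Write the right random walk as $w_n=c_nf_n$, with $c_n\in\Lambda$ and $f_n\in\bF$. The elements $c_{n-1}$ and $c_n$ can differ only in the coordinate $\alpha(w_n)$, which tends to infinity almost surely. So $c_n$ converges coordinatewise to some $\varphi\in\widehat\Lambda$.

Let $H_0$ be the normal closure of $s$ in $\bF$. It acts on $\widehat\Lambda$ through finite products of the $\iota_q$, and each $\iota_q$ occurs. Therefore the group $H=\varphi H_0\varphi^{-1}$, formed in $\widehat\Lambda\rtimes\bF$, is contained in $\G$. Multiplying the whole trajectory on the left by $t=cf$ replaces $\varphi$ by $cf\varphi f^{-1}$. Since $H_0\trianglelefteq\bF$, it replaces $H$ by $\cj{t}{H}$. Thus the law $\nu$ of $H$ is $m$-stationary.

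An element of $\widehat\Lambda\rtimes\bF$ commuting with $H_0$ has trivial image in $\bF$, because $H_0$ is not cyclic. It then lies in $\widehat\Lambda$ and is fixed by every $\iota_q$, so it is trivial. Hence $C_\G(H)=\{e\}$. On the other hand, the element $g=\varphi x\varphi^{-1}\in\Lambda_0$ has only the two $H$-conjugates $g$ and $g^{-1}$. So the intermediate group $\langle g,H\rangle$ has an infinite cyclic normal subgroup and is not $C^*$-simple.
\end{proof}

\end{document}
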